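\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pn}[1]{\lvert #1\rvert}
\newcommand{\starnorm}[1]{\lVert #1\rVert_*}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title[Convex Sets without Rays and the FPP]{Norms for Which Every Closed Convex Set without Rays Has the Fixed Point Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47H10, 46B20; Secondary 46B03, 47H09}
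\keywords{nonexpansive mapping, fixed point property, unbounded convex set, equivalent renorming, distortion, Ray's theorem}

\begin{document}

\begin{abstract}
For $1<p<\infty$ we construct uniformly convex norms on $\ell_p$, arbitrarily close to the usual one, for which a nonempty closed convex set has the fixed point property for nonexpansive mappings if and only if it contains no ray. For the usual norm of $\ell_p$ we show that only the bounded ones have it. In contrast, $\ell_1$ and $L_p[0,1]$, $p\neq2$, contain unbounded closed convex sets with the fixed point property in their usual norms. So does, after renorming, every Banach space that is nonreflexive or contains an unconditional basic sequence.
\end{abstract}

\maketitle

\section{Introduction}

A nonempty subset $C$ of a Banach space has the \emph{fixed point property} (FPP) if each nonexpansive, that is, $1$-Lipschitz, map $T\colon C\to C$ has a fixed point. For closed convex sets there is one obstruction that does not depend on the norm. If $C$ contains a \emph{ray} $\{x+tv:t\geq0\}$, $v\neq0$, then translation by $v$ maps $C$ into itself and fixes nothing.

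Bounded closed convex subsets of uniformly convex spaces have the FPP \cite{Browder1965,Gohde1965,Kirk1965}. The same has been announced for all reflexive spaces \cite{OpenAI2026}, a result we do not use. Unbounded closed convex sets never have the FPP in Hilbert space, by Ray's theorem \cite{Ray1980,Sine1987}, or in $c_0$, by a theorem of Dom\'inguez Benavides \cite{Dominguez2012}. For approximate fixed points, Reich \cite{Reich1983} showed that rays are the only obstruction in reflexive spaces: a closed convex set satisfies $\inf_x\norm{x-Tx}=0$ for all its nonexpansive self-maps exactly when it contains no ray.

Answering a question of Kirk, Jap\'on and Laguna-Ricart \cite{JL2026} recently found an unbounded closed convex set with the FPP. Their example consists of one set in $\R\oplus\ell_2$ and a norm fitted to it. It leaves open which sets can have the FPP, which spaces can contain them, and whether any renorming is needed.

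We show that a single norm on $\ell_2$ gives the FPP to every set that could possibly have it. Far points of a fixed point free map $T$ force it to be almost a translation along some infinite-dimensional subspace. Using the distortion theorem of Odell and Schlumprecht \cite{OS1994}, we tilt the norm in every direction inside every such subspace. This forces $T$ to be an exact translation, and so its domain contains a ray.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$ and $\eps>0$. There is a uniformly convex norm $\starnorm{\cdot}$ on $\ell_p$ with
\[
 \norm{x}_p\leq\starnorm{x}\leq(1+\eps)\norm{x}_p\qquad(x\in\ell_p)
\]
such that a nonempty closed convex subset of $(\ell_p,\starnorm{\cdot})$ has the FPP if and only if it contains no ray.
\end{theorem}

The class of sets cannot be enlarged. Nor can one take $\eps=0$, by our second result, which settles the question for the usual norms of all Lebesgue spaces.

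\begin{theorem}\label{thm:classical}
Let $1\leq p\leq\infty$, and let $\mu$ be a $\sigma$-finite measure with $L_p(\mu)$ infinite-dimensional. Then $L_p(\mu)$, with its usual norm, contains an unbounded closed convex set with the FPP if and only if either $p\in\{1,\infty\}$, or $p\neq2$ and $\mu$ is not purely atomic.
\end{theorem}

Thus Ray's theorem holds in $\ell_p$ exactly when $1<p<\infty$, and in $L_p[0,1]$ exactly when $p=2$. Finally, the construction of \cite{JL2026} can be carried far beyond Hilbert space.

\begin{theorem}\label{thm:general}
Let $X$ be a Banach space that is nonreflexive or contains an unconditional basic sequence. For some equivalent norm, $X$ contains an unbounded closed convex set with the FPP.
\end{theorem}

This applies in particular to $c_0$. We do not know whether the conclusion holds for reflexive spaces without unconditional basic sequences, or whether every separable reflexive space has an equivalent norm for which rays are the only obstruction.

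Scalars are real. The word \emph{subspace} means closed infinite-dimensional linear subspace. A \emph{norming functional} of $x\neq0$ is a functional $\phi$ of norm one with $\phi(x)=\norm{x}$.

\section{A translation principle}

In this section $C$ is a closed convex subset of a Banach space $X$, $0\in C$, and $T\colon C\to C$ is nonexpansive. For $0\leq t<1$ the contraction principle gives a unique $z_t\in C$ with
\begin{equation}\label{eq:path}
 z_t=tTz_t.
\end{equation}
The path $t\mapsto z_t$ is continuous, since $(1-t)\norm{z_t-z_s}\leq|t-s|\,\norm{Tz_s}$. The following facts are standard; compare \cite{KN1981,Reich1983}.

\begin{lemma}\label{lem:path}
\begin{enumerate}
\item[(a)] If $0<t<1$, $x\in C$ and $\norm{z_t-x}>\norm{x}$, then $\phi(Tx-x)\geq0$ for every norming functional $\phi$ of $z_t-x$.
\item[(b)] If $X$ is uniformly convex and $T$ has no fixed point, then $\norm{z_t}\to\infty$ as $t\to1$.
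\item[(c)] If $X$ is reflexive and $C$ contains no ray, then $x_k/\norm{x_k}\rightharpoonup0$ whenever $x_k\in C$ and $\norm{x_k}\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\phi(z_t)\geq\norm{z_t-x}-\norm{x}>0$ and $\phi(Tz_t-Tx)\leq\phi(z_t-x)$. Hence $\phi(Tx-x)\geq\phi(Tz_t-z_t)=(t^{-1}-1)\phi(z_t)\geq0$.

(b) Suppose that $t_k\to1$ and $(z_{t_k})$ is bounded. Then $Tz_{t_k}-z_{t_k}\to0$, so $r(y)=\limsup_k\norm{z_{t_k}-y}$ satisfies $r(Ty)\leq r(y)$. The set $\{y\in C:r(y)\leq r(0)\}$ is nonempty, bounded, closed, convex and $T$-invariant, so it contains a fixed point.

(c) If $u$ is the weak limit of a subsequence of $x_k/\norm{x_k}$, then $ru\in C$ for all $r\geq0$. Hence $u=0$.
\end{proof}

For $y\in C$ and $w\in X$ put
\[
 \Delta(y,w)=\inf_{x\in C}\bigl(\norm{x-y-w}+\norm{Tx-Ty-w}\bigr).
\]
This function is $2$-Lipschitz in $w$, and $\Delta(y,0)=0$. If $y+w\in C$, nonexpansiveness gives
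\begin{equation}\label{eq:defect}
 \norm{T(y+w)-Ty-w}\leq\Delta(y,w).
\end{equation}

\begin{proposition}\label{prop:translation}
Let $X$ be uniformly convex, let $T$ have no fixed point, and let $t_k\to1$. Assume that
\begin{equation}\tag{H}\label{eq:H}
 \text{for each $y\in C$, the vectors $z_{t_k}-y$ have norming functionals $\phi_k\rightharpoonup0$.}
\end{equation}
Put $u_k=z_{t_k}/\norm{z_{t_k}}$. Then $\Delta(y,ru_k)\to0$ for all $y\in C$ and $r\geq0$.
\end{proposition}

\begin{proof}
Let $r>0$, $v_k=(z_{t_k}-y)/\norm{z_{t_k}-y}$ and $x_k=y+rv_k$. By Lemma~\ref{lem:path}(b), $v_k-u_k\to0$. For large $k$, the point $x_k$ lies in $C$ and $\phi_k$ also norms $z_{t_k}-x_k$. Lemma~\ref{lem:path}(a) gives $\phi_k(Tx_k-x_k)\geq0$, so
\[
 \phi_k(Tx_k-Ty)\geq r+\phi_k(y-Ty)\longrightarrow r.
\]
Both $Tx_k-Ty$ and $rv_k$ have norm at most $r$, and $\phi_k(rv_k)=r$. By uniform convexity, $Tx_k-Ty-rv_k\to0$.
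\end{proof}

\begin{corollary}\label{cor:subspace}
Assume in addition that $C$ contains no ray. For all $y,y'\in C$ and $R,\eta>0$ there is a subspace $Y$ such that
\begin{equation}\label{eq:subspace}
 \norm{w+Ty-Ty'}\leq\norm{w+y-y'}+\eta\qquad(w\in Y,\ \norm{w}\leq R).
\end{equation}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:path}(c), $(u_k)$ is weakly null, so we may assume that it is basic. Choose $M$ such that all vectors of norm at most $R$ in its span have coefficients in $[-M,M]$. For $b,x\in C$, $w\in X$ and $r\geq0$, the triangle inequality gives
\[
 \Delta(b,w+ru_k)\leq\norm{x-b-w}+\norm{Tx-Tb-w}+\Delta(x,ru_k).
\]
Let $k\to\infty$ and then take the infimum over $x$. We get
\[
 \limsup_k\Delta(b,w+ru_k)\leq\Delta(b,w).
\]
The functions involved are equi-Lipschitz in $(w,r)$, so this holds uniformly on compact sets. Hence we can choose $k_1<k_2<\cdots$ with
\[
 \Delta(b,w+ru_{k_i})\leq\Delta(b,w)+2^{-i-1}\eta
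\]
for $b\in\{y,y'\}$, $r\in[0,M]$ and $w\in\sum_{l<i}[0,M]u_{k_l}$. It follows that $\Delta(y,w)$ and $\Delta(y',w)$ are at most $\eta/2$ for every finite combination $w$ of the $u_{k_i}$ with coefficients in $[0,M]$.

Let $Y$ be the closed span of $(u_{k_i})$. A finite combination $w$ of norm at most $R$ is a difference $w_+-w_-$ of two combinations with coefficients in $[0,M]$. Apply $\norm{Tx-Tx'}\leq\norm{x-x'}$ to points that almost attain $\Delta(y,w_+)$ and $\Delta(y',w_-)$. This yields
\[
 \norm{w+Ty-Ty'}\leq\norm{w+y-y'}+\Delta(y,w_+)+\Delta(y',w_-),
\]
and \eqref{eq:subspace} follows by density.
\end{proof}

\section{The renormed space}

Fix $1<p<\infty$ and $\eps>0$, and let $q$ be the conjugate exponent. We write $\pn{\cdot}$ for the usual norms of $\ell_p$ and $\ell_q$, $S$ for the unit sphere of $\ell_p$, and $Q_j$ for the projection that replaces the first $j$ coordinates by zero. The norming functional of $x\in S$ is $Jx=(|x_i|^{p-1}\sgn x_i)_i$. Recall that $J$ maps weakly null sequences to weakly null sequences, and that
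\begin{equation}\label{eq:additive}
 \pn{x_n+a}^p\to r^p+\pn{a}^p\qquad\text{if }x_n\rightharpoonup0\text{ and }\pn{x_n}\to r.
\end{equation}

The one deep ingredient is the existence of an asymptotic biorthogonal system in $\ell_p$ \cite[Section~3]{OS1994}.

\begin{theorem}[Odell--Schlumprecht]\label{thm:OS}
There are sets $E_j\subseteq S$ and subsets $E_j^*$ of the unit ball of $\ell_q$, $j\in\N$, such that
\begin{enumerate}
\item[(i)] $\dist(E_j,Y)=0$ for every subspace $Y$;
\item[(ii)] for each $x\in E_j$ some $f\in E_j^*$ has $f(x)>7/8$;
\item[(iii)] $|f(x)|<1/8$ whenever $x\in E_j$, $f\in E_k^*$ and $j\neq k$.
\end{enumerate}
\end{theorem}

Put
\[
 A_j=\{x\in S:Q_jx=x,\ \dist(x,E_j)<1/8\},\qquad
 \sigma_j(x)=\sup_{a\in A_j}|\ip{x}{Ja}|.
\]
The set $A_j$ meets every subspace $Y$, by (i) applied to $Y\cap Q_j\ell_p$. By (ii) and (iii),
\begin{equation}\label{eq:separated}
 \pn{a\pm a'}\geq1/2\qquad(a\in A_j,\ a'\in A_k,\ j\neq k).
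\end{equation}
The seminorm $\sigma_j$ equals $1$ on $A_j$ and satisfies $\sigma_j(x)\leq\pn{Q_jx}$.

By uniform convexity, choose $\kappa\in(0,1/4)$ such that
\begin{equation}\label{eq:kappa}
 x,a\in S,\quad\ip{x}{Ja}>1-3\kappa\quad\Longrightarrow\quad\pn{x-a}<1/4.
\end{equation}
Choose $\theta\in(0,1)$ with $\rho:=(\theta^q+\kappa^q)^{1/q}>1$, and put $\delta=(1-\theta)/2$. Since $\theta+\kappa>1$, we have $\delta<\kappa$. Let $(f_j)$ be dense in the ball of radius $2\kappa$ of $\ell_q$. Define
\[
 N_j(x)=\theta\sigma_j(x)+|f_j(x)|,\qquad
 \nu(x)=\max\Bigl\{\pn{x},\ \sup_jN_j(x)\Bigr\},
\]
and
\begin{equation}\label{eq:norm}
 \starnorm{x}=\frac{\pn{x}+\eps\nu(x)}{1+\eps}.
\end{equation}
Attaching a label $f_j$ to each asymptotic set is reminiscent of the coding in \cite{GM1993}. The seminorm $N_j$ affects $\nu$ only inside the open cone
\[
 O_j=\{x\in\ell_p:N_j(x)>(1-\delta)\pn{x}\}.
\]

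\begin{proposition}\label{prop:norm}
Formula \eqref{eq:norm} defines a uniformly convex norm, and $\pn{x}\leq\starnorm{x}\leq(1+\eps)\pn{x}$. The cones $O_j$ are pairwise disjoint, and $|f_j(x)|>\delta\pn{x}$ on $O_j$.
\end{proposition}

\begin{proof}
The function $\nu$ is a norm with $\pn{x}\leq\nu(x)\leq2\pn{x}$, which gives the bounds. Suppose that $\starnorm{x_n}=\starnorm{y_n}=1$ and $\starnorm{x_n+y_n}\to2$. Pass to a subsequence with $\pn{x_n}\to\alpha>0$ and $\pn{y_n}\to\beta>0$. The triangle inequality for $\nu$ forces $\pn{x_n+y_n}\to\alpha+\beta$. Hence $x_n/\alpha-y_n/\beta\to0$, by the uniform convexity of $\ell_p$. Comparing $*$-norms gives $\alpha=\beta$, so $x_n-y_n\to0$.

If $x\in O_j\cap S$, then $|f_j(x)|>1-\delta-\theta=\delta$ and $\sigma_j(x)>1-\delta-2\kappa>1-3\kappa$. By \eqref{eq:kappa}, $x$ is at distance less than $1/4$ from $A_j\cup(-A_j)$. By \eqref{eq:separated}, this can happen for at most one $j$.
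\end{proof}

\section{The asymptotic geometry}

The new norm has two complementary properties. Paths to infinity cannot stay in the tilted cones, but every subspace enters cones with any prescribed tilt.

\begin{proposition}\label{prop:escape}
Let $(z_t)_{0\leq t<1}$ be a continuous path in $\ell_p$ with $\pn{z_t}\to\infty$ and $z_t/\pn{z_t}\rightharpoonup0$ as $t\to1$. There is a sequence $t_k\to1$ such that, for every $y\in\ell_p$, the vectors $z_{t_k}-y$ have weakly null norming functionals with respect to $\starnorm{\cdot}$.
\end{proposition}

\begin{proof}
Let $s<1$. The connected set $\{z_t:s\leq t<1\}$ lies in no single $O_j$, since $f_j(z_t)/\pn{z_t}\to0$. It is therefore not covered by the disjoint open sets $O_j$. So there are $t_k\to1$ with $\sup_jN_j(z_{t_k})\leq(1-\delta)\pn{z_{t_k}}$. Given $y$, for large $k$ we have
\[
 \sup_jN_j(z_{t_k}-y)\leq(1-\delta)\pn{z_{t_k}}+2\pn{y}\leq\pn{z_{t_k}-y},
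\]
and thus $\starnorm{z_{t_k}-y}=\pn{z_{t_k}-y}$. As $\pn{\cdot}\leq\starnorm{\cdot}$, the functional $J\bigl((z_{t_k}-y)/\pn{z_{t_k}-y}\bigr)$ is norming for $\starnorm{\cdot}$ too. These functionals are weakly null, because the arguments of $J$ are.
\end{proof}

\begin{proposition}\label{prop:tilt}
For any distinct $a,a'\in\ell_p$ there are $R,\eta>0$ such that every subspace $Y$ contains a vector $w$ with
\[
 \starnorm{w}\leq R\qquad\text{and}\qquad\starnorm{w+a'}>\starnorm{w+a}+\eta.
\]
\end{proposition}

\begin{proof}
Choose $e\in\ell_q$ with $\pn{e}=\kappa$ and $d:=e(a'-a)>0$. Choose $\alpha,\beta>0$ with $\alpha^p+\beta^p=1$ and $\theta\alpha+\kappa\beta=\rho$. Put $m=\max\{\pn{a},\pn{a'}\}$. As $\rho>1$ and $p>1$, we can fix $r$ so large that
\begin{equation}\label{eq:r}
 r\beta>m,\qquad r\rho-\kappa m>r+m,\qquad (r^p+m^p)^{1/p}-r<\eps d/2.
\end{equation}
These choices do not depend on $Y$.

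Given $Y$, take $b_n\in Y\cap S$ with $Q_nb_n=b_n$, and put $g_n=\kappa Jb_n+e$. Then $\pn{g_n}\leq2\kappa$. Every tail of $(f_j)$ is dense in the ball of that radius, so there are $j_n\geq n$ with
\[
 \pn{f_{j_n}-g_n}<1/n,\qquad\pn{Q_{j_n}b_n}<1/n,\qquad\pn{Q_{j_n}g_n}<1/n.
\]
Pick $y_n\in A_{j_n}\cap Y$ and set $w_n=r(\alpha y_n+\beta b_n)\in Y$. Since $Q_{j_n}y_n=y_n$, we have $w_n\rightharpoonup0$, $\pn{w_n}\to r$ and $g_n(y_n)\to0$. Let $c\in\{a,a'\}$. Then $g_n(b_n)\to\kappa$ and $g_n(c)\to e(c)$, while $\sigma_{j_n}(b_n)$ and $\sigma_{j_n}(c)$ tend to zero. With \eqref{eq:additive} and \eqref{eq:r}, this gives
\begin{align*}
 \pn{w_n+c}&\longrightarrow(r^p+\pn{c}^p)^{1/p}\leq r+m,\\
 \sigma_{j_n}(w_n+c)&\longrightarrow r\alpha,\\
 f_{j_n}(w_n+c)&\longrightarrow r\kappa\beta+e(c)>0.
\end{align*}
Hence $N_{j_n}(w_n+c)\to r\rho+e(c)>r+m$. For large $n$, the point $w_n+c$ therefore lies in $O_{j_n}$ and in no other $O_j$, and $\nu(w_n+c)=N_{j_n}(w_n+c)$. Consequently,
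\[
 (1+\eps)\starnorm{w_n+c}\longrightarrow(r^p+\pn{c}^p)^{1/p}+\eps\bigl(r\rho+e(c)\bigr).
\]
By \eqref{eq:r}, the limit for $c=a'$ exceeds the limit for $c=a$ by more than $\eps d/2$. Take $\eta=\eps d/(2+2\eps)$, $R=2(1+\eps)r$, and $w=w_n$ with $n$ large.
\end{proof}

\section{Unbounded convex sets in classical spaces}

All norms in this section are the usual ones.

\begin{proposition}\label{prop:lp}
For $1<p<\infty$, no unbounded closed convex set $C\subseteq\ell_p$ has the FPP.
\end{proposition}

\begin{proof}
We may assume that $0\in C$ and that $C$ contains no ray. Normalizing a sequence in $C$ whose norms tend to infinity gives a weakly null sequence $(v_m)$ in $S$, by Lemma~\ref{lem:path}(c). Put $\lambda_k=(1-2^{-k})^{1/2}$. We select a subsequence $(u_k)$ such that $2^ku_k\in C$, $|\ip{u_j}{Ju_k}|\leq4^{-j-k}$ for $j\neq k$, and
\begin{equation}\label{eq:upper}
 \Bigl|\sum_{k\leq n}\lambda_k\alpha_ku_k\Bigr|^p<\sum_{k\leq n}|\alpha_k|^p,\qquad
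 \Bigl|\sum_{k\leq n}\lambda_k\alpha_kJu_k\Bigr|^q<\sum_{k\leq n}|\alpha_k|^q
\end{equation}
for all $n$ and all nonzero $\alpha\in\R^n$.

Suppose that $u_1,\dots,u_n$ have been chosen, and try $u_{n+1}=v_m$. By \eqref{eq:additive}, the left side of the first inequality for $n+1$ converges, as $m\to\infty$, to
\[
 \Bigl|\sum_{k\leq n}\lambda_k\alpha_ku_k\Bigr|^p+\lambda_{n+1}^p|\alpha_{n+1}|^p.
\]
The convergence is uniform on the unit sphere of $\ell_p^{n+1}$, where the limit has maximum less than $1$. The second inequality is handled in the same way, since $Jv_m\rightharpoonup0$. The remaining requirements also hold for large $m$, so the induction continues.

By \eqref{eq:upper} and duality, the operators
\[
 U\alpha=\sum_k\lambda_k\alpha_ku_k,\qquad Vx=\bigl(\lambda_k\ip{x}{Ju_k}\bigr)_k
\]
on $\ell_p$ have norm at most $1$. Define a nonexpansive map $H\colon\ell_p\to\ell_p$ by $(H\beta)_k=\min\{1,\max\{0,\beta_k+2^{-k}\}\}$. Since $0\in C$ and $2^ku_k\in C$, the nonexpansive map $T=UHV$ takes its values in $C$.

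Suppose that $Tx=x$, and put $\alpha=HVx$. Then $x=U\alpha$ and $0\leq\alpha_k\leq1$, so $(Vx)_k\geq\lambda_k^2\alpha_k-4^{-k}$. For large $k$ we have $\alpha_k<1$, and hence
\[
 \alpha_k\geq(Vx)_k+2^{-k}\geq(1-2^{-k})\alpha_k+2^{-k}-4^{-k}.
\]
Thus $\alpha_k\geq1-2^{-k}$ for large $k$, which contradicts $\alpha\in\ell_p$.
\end{proof}

The next proof rests on a point that is minimal with respect to three others, in the sense of Beauzamy and Maurey \cite{BM1977}.

\begin{proposition}\label{prop:Lp}
For $1<p<\infty$, $p\neq2$, the space $L_p[0,1]$ contains an unbounded symmetric closed convex set with nonempty interior that has the FPP.
\end{proposition}

\begin{proof}
We use the isometric space $L_p(\R^\N)$ of the standard Gaussian product measure. Let $G$ be the closed span of the coordinate functions $g_n$. Choose unit functionals $\psi_n$ that separate points, and put
\[
 \omega(x)=\sum_n2^{-n}|\psi_n(x)|,\qquad \Theta(x)=\dist(x,G)+\omega(x),\qquad C=\{\Theta\leq1\}.
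\]
A bounded sequence $(x_k)$ is weakly null if and only if $\omega(x_k)\to0$. Since $\Theta$ is a continuous norm and $\Theta(g_n)\to0$, the set $C$ is a symmetric unbounded convex body.

Suppose that $T\colon C\to C$ is nonexpansive and has no fixed point, and put $v=T0\neq0$. Take $t_k\to1$ and $u_k=z_{t_k}/\norm{z_{t_k}}$. By Lemma~\ref{lem:path}(b), $\Theta(u_k)\to0$. After passing to a subsequence, we get $\norm{u_k-h_k}\to0$ for a normalized block sequence $(h_k)$ of $(g_n)$. The $h_k$ are independent centered Gaussian variables with the same law. Their norming functionals $|h_k|^{p-1}\sgn h_k$ are weakly null, because they have mean zero and depend only on the $g_n$ with $n\geq k$. The duality map of $L_p$ is uniformly continuous on the sphere, so \eqref{eq:H} holds. For each $r>0$ we have $rh_k\in C$ eventually, and Proposition~\ref{prop:translation} with \eqref{eq:defect} gives
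\begin{equation}\label{eq:gauss}
 T(rh_k)-v-rh_k\longrightarrow0.
\end{equation}

For $a,b\in\R$ let $m(a,b)$ be the minimizer of $t\mapsto|t|^p+|t-a|^p+|t-b|^p$. The function $m$ is continuous, odd and homogeneous. With $\tau=2^{1/(p-1)}\neq2$, differentiation gives
\[
 m(1,0)=m(0,1)=\frac1{1+\tau},\qquad m(1,1)=\frac{\tau}{1+\tau},
\]
so $m$ is not linear. Put $d_k=m(h_k,h_{k+1})$. Then $d_k\rightharpoonup0$, for the same reason as above. Conditional expectation given $(h_k,h_{k+1})$ is a contraction that fixes $d_k$ and maps $G$ onto the span of $h_k$ and $h_{k+1}$. Hence $\dist(d_k,G)$ is the distance from $d_k$ to that span. It is positive and independent of $k$; call it $1/r$.

Now $\Theta(rd_k)\to1$, so there are $x_k\in C$ with $x_k-rd_k\to0$. The vector $rd_k$ minimizes
\[
 \Phi_k(x)=\norm{x}^p+\norm{x-rh_k}^p+\norm{x-rh_{k+1}}^p
\]
over $L_p$, since it minimizes the integrand pointwise. By \eqref{eq:gauss} and nonexpansiveness,
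\[
 \norm{Tx_k-v-w}\leq\norm{rd_k-w}+o(1)\qquad(w\in\{0,rh_k,rh_{k+1}\}).
\]
Thus $\Phi_k(Tx_k-v)\leq\min\Phi_k+o(1)$. The function $\norm{\cdot}^p$ is uniformly convex on bounded sets, so $Tx_k-v-rd_k\to0$. As $Tx_k\in C$, we conclude that
\begin{equation}\label{eq:inside}
 \limsup_k\Theta(v+rd_k)\leq1.
\end{equation}

Let $v'$ depend only on $g_1,\dots,g_n$. Changing the signs of all later coordinates is an isometry that preserves $G$, fixes $v'$, and sends $d_k$ to $-d_k$ for $k>n$. So the two distances $\dist(v'\pm rd_k,G)$ are equal, and their sum is at least $2\dist(rd_k,G)=2$. Approximating $v$ by such $v'$ gives $\liminf_k\dist(v+rd_k,G)\geq1$. Since $\omega(v+rd_k)\to\omega(v)>0$, this contradicts \eqref{eq:inside}.
\end{proof}

In $\ell_1$ we use the nearest point method of Goebel and Kuczumow \cite{GK1979} to treat the case of a bounded path.

\begin{proposition}\label{prop:l1}
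The space $\ell_1$ contains an unbounded closed convex set with the FPP.
\end{proposition}

\begin{proof}
Put $g=(2^{-i-1})_{i\geq1}$, $s(a)=\sum_ia(i)$ and $La=a-s(a)g$. Since $\norm{g}=1/2$, the operator $L$ is an isomorphism of $\ell_1$, and $s(La)=s(a)/2$. Let
\[
 D=\Bigl\{a\in\ell_1:a\geq0,\ \sum_i2^{-i}a(i)\leq1\Bigr\},\qquad C=L(D).
\]
The set $C$ is closed, convex and unbounded, and contains $0$. Let $T\colon C\to C$ be nonexpansive. Choose $t_k\to1$ such that $x_k=z_{t_k}$ either is bounded or tends to infinity in norm.

Suppose that $\norm{x_k}\to\infty$, and write $x_k=La_k$ with $a_k\in D$. Then $s(a_k)\to\infty$ and $a_k(i)\leq2^i$, so $x_k(i)\to-\infty$ for each $i$. The norming functionals $(\sgn x_k(i))_i$ therefore converge weak$^*$ to $-s$. Lemma~\ref{lem:path}(a) gives $s(T0)\leq0$. But $s>0$ on $C\setminus\{0\}$, so $T0=0$.

Suppose that $(x_k)$ is bounded, so that $Tx_k-x_k\to0$. Pass to a subsequence with $x_k\to x\in\ell_1$ coordinatewise and $\norm{x_k-x}\to\beta$. Then $\norm{x_k-y}\to\beta+\norm{x-y}$ for every $y$, whence $\norm{Ty-x}\leq\norm{y-x}$ on $C$. Put $d=\dist(x,C)$, and let $b_n\in D$ satisfy $\norm{Lb_n-x}\to d$. Along a subsequence, $b_n\to b\in D$ coordinatewise and $\norm{b_n-b}\to\gamma$. By positivity, $s(b_n)\to s(b)+\gamma$. Therefore
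\[
 d=\gamma+\norm{Lb-\gamma g-x}\geq\frac\gamma2+\norm{Lb-x}\geq\frac\gamma2+d,
\]
and $\gamma=0$. So the set of points of $C$ nearest to $x$ is nonempty and compact. It is also convex and $T$-invariant, and Schauder's theorem provides a fixed point.
\end{proof}

\section{The localization geometry in general spaces}

The set below, and the idea of tilting the norm towards its vertex, come from \cite{JL2026}. We add weights that push the norming functionals into the tail, and we replace weak compactness by coordinatewise compactness.

\begin{proposition}\label{prop:cone}
Let $(e_i)$ be a normalized basis of a Banach space $Y$. Let $K$ be the cone of vectors with nonnegative coordinates, and let $B_+$ be the set of $g\in Y^*$ with $\norm{g}\leq1$ and $g\geq0$ on $K$. Assume that
\begin{enumerate}
\item[(i)] for some $c>0$, $\sup_{g\in B_+}g(x)\geq c\norm{x}$ for all $x\in K$;
\item[(ii)] each series $\sum a_ie_i$ with $a_i\geq0$ and bounded partial sums converges.
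\end{enumerate}
Then, for some equivalent norm on $\R\oplus Y$, the unbounded closed convex set
\[
 C=\Bigl\{(s,x):s\geq0,\ x\in K,\ s+\sum_i2^{-i}x_i=1\Bigr\}
\]
has the FPP.
\end{proposition}

\begin{proof}
Put $P_{n,m}x=\sum_{n<i\leq m}x_ie_i$, and choose $\lambda>0$ with $\lambda\norm{P_{0,m}}\leq c/2$ for all $m$. Let $\Gamma$ consist of the functionals
\[
 \phi(s,x)=s+\frac n{n+1}\,g(P_{n,m}x)\qquad(1\leq n<m,\ g\in B_+).
\]
We call $n$ the index of $\phi$. For $z=(s,x)$ define
\begin{gather*}
 N(z)=\max\Bigl\{\lambda\sup_m\norm{P_{0,m}x},\ \sup_{\phi\in\Gamma}|\phi(z)|\Bigr\},\\
 h(z)^2=s^2+\sum_i8^{-i}x_i^2,\qquad\norm{z}^2=N(z)^2+h(z)^2.
\end{gather*}
The term $h$ is Zizler's device for obtaining normal structure \cite{Zizler1971}. The norm $\norm{\cdot}$ is equivalent to the product norm, and it is lower semicontinuous for the topology $\tau$ of coordinatewise convergence. By (ii) and dominated convergence, the intersection of $C$ with any closed ball is $\tau$-compact. On $C$ we have $0\leq s\leq1$ and $0\leq x_i\leq2^i$, so $h$ is bounded on $C-C$.

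Let $o=(1,0)$, and let $y=(b,v)\in C\setminus\{o\}$, so that $b<1$. We claim that
\begin{equation}\label{eq:localization}
 \norm{z-y}>\norm{z-o}\qquad\text{for all $z\in C$ of sufficiently large norm.}
\end{equation}
Take $z_k=(s_k,x_k)\in C$ with $\norm{x_k}\to\infty$, and put $r_k=\sup_{g\in B_+}g(x_k)\geq c\norm{x_k}$. For each $n$,
\[
 N(z_k-o)\geq\frac n{n+1}\Bigl(r_k-\sum_{i\leq n}2^i\Bigr)-1,
\]
so $\liminf_kN(z_k-o)/r_k\geq1$. The first term in the definition of $N(z_k-o)$ is at most $r_k/2$. Moreover, $-1\leq\phi(z_k-o)\leq nr_k/(n+1)$ for $\phi$ of index $n$. Hence for large $k$ there are $\phi_k\in\Gamma$ with $\phi_k(z_k-o)>N(z_k-o)-1/k$, and their indices tend to infinity. Since $P_{n,m}v\to0$ as $n\to\infty$, uniformly in $m$,
\[
 N(z_k-y)-N(z_k-o)\geq\phi_k(o-y)-1/k\longrightarrow1-b>0.
\]
Thus $N(z_k-y)^2-N(z_k-o)^2\to\infty$. As $h$ is bounded on $C-C$, this proves \eqref{eq:localization}.

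We finish with the arguments of Kirk and Ray \cite{KirkRay1979} and of Kirk \cite{Kirk1965}. Let $T\colon C\to C$ be nonexpansive with $To\neq o$. Choose $R>0$ such that $\norm{z-To}>\norm{z-o}$ whenever $z\in C$ and $\norm{z-o}>R$. If $z\in C$ and $\norm{z-o}\leq R$, then $\norm{Tz-To}\leq R$, and therefore $\norm{Tz-o}\leq R$. So $C$ has a nonempty bounded $\tau$-compact convex invariant subset. By Zorn's lemma it has a minimal one, $M$.

Suppose that $M$ contains points $u\neq u'$. Let $d$ be its diameter, and put $r^2=d^2-h(u-u')^2/4$. By the convexity of $N^2$ and the parallelogram law for $h$, the midpoint of $u$ and $u'$ belongs to
\[
 M'=\{z\in M:\norm{z-z'}\leq r\text{ for all }z'\in M\}.
\]
If $z\in M'$, the $\tau$-compact convex set $\{z'\in M:\norm{Tz-z'}\leq r\}$ contains $T(M)$, so it equals $M$ by minimality. Thus $M'$ is invariant. It is also $\tau$-compact and convex, so $M'=M$. This gives $d\leq r<d$, a contradiction. Hence $M$ consists of a single fixed point.
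\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use the norm \eqref{eq:norm}. By Proposition~\ref{prop:norm}, it is uniformly convex and satisfies the required bounds. A closed convex set that contains a ray fails the FPP. Let $C$ be a nonempty closed convex set without rays; we may assume that $0\in C$. Suppose that $T\colon C\to C$ is nonexpansive and has no fixed point.

By Lemma~\ref{lem:path}(b) and (c), Proposition~\ref{prop:escape} applies to the path \eqref{eq:path}. So \eqref{eq:H} holds for some $t_k\to1$. Let $y,y'\in C$, and put $a=y-y'$ and $a'=Ty-Ty'$. If $a\neq a'$, take $R$ and $\eta$ from Proposition~\ref{prop:tilt}. The subspace given by Corollary~\ref{cor:subspace} then contradicts that proposition. Hence $Ty-Ty'=y-y'$ for all $y,y'\in C$, and $T$ is the translation by $T0\neq0$. Then $C$ contains all the points $nT0$, $n\in\N$, and so contains a ray. This contradiction completes the proof.
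\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
For $p\in\{1,\infty\}$ the space contains $\ell_1$ isometrically, and Proposition~\ref{prop:l1} applies. The case $p=2$ is Ray's theorem. For the other exponents, $L_p(\mu)$ is isometric to $\ell_p$ if $\mu$ is purely atomic, and contains $L_p[0,1]$ isometrically otherwise. Apply Propositions~\ref{prop:lp} and~\ref{prop:Lp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If $X$ is nonreflexive, there are a normalized basic sequence $(e_i)_{i\geq0}$ and a functional $g$ of norm one with $\inf_ig(e_i)>0$ \cite{Singer1962,Pelczynski1962}. Then $\norm{\sum a_ie_i}$ is comparable to $\sum a_i$ for $a_i\geq0$, and conditions (i) and (ii) of Proposition~\ref{prop:cone} follow. If $X$ is reflexive, take a normalized unconditional basic sequence $(e_i)_{i\geq0}$. It is boundedly complete, which gives (ii). Changing the signs of the coefficients of a norming functional gives (i).

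In both cases let $Y$ be the closed span of $(e_i)_{i\geq1}$, and identify $\R\oplus Y$ with the subspace $\R e_0+Y$ of $X$. An equivalent norm on a subspace extends to an equivalent norm on the whole space. Extending the norm of Proposition~\ref{prop:cone} proves the theorem.
\end{proof}

\section*{AI disclosure}
The results and the text of this paper were produced by an AI system.

\begin{thebibliography}{99}

\bibitem{BM1977} B.~Beauzamy and B.~Maurey, \emph{Points minimaux et ensembles optimaux dans les espaces de Banach}, J. Funct. Anal. \textbf{24} (1977), 107--139.

\bibitem{Browder1965} F.~E. Browder, \emph{Nonexpansive nonlinear operators in a Banach space}, Proc. Nat. Acad. Sci. U.S.A. \textbf{54} (1965), 1041--1044.

\bibitem{Dominguez2012} T.~Dom\'inguez Benavides, \emph{The failure of the fixed point property for unbounded sets in $c_0$}, Proc. Amer. Math. Soc. \textbf{140} (2012), 645--650.

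\bibitem{GK1979} K.~Goebel and T.~Kuczumow, \emph{Irregular convex sets with fixed-point property for nonexpansive mappings}, Colloq. Math. \textbf{40} (1979), 259--264.

\bibitem{Gohde1965} D.~G\"ohde, \emph{Zum Prinzip der kontraktiven Abbildung}, Math. Nachr. \textbf{30} (1965), 251--258.

\bibitem{GM1993} W.~T. Gowers and B.~Maurey, \emph{The unconditional basic sequence problem}, J. Amer. Math. Soc. \textbf{6} (1993), 851--874.

\bibitem{JL2026} M.~Jap\'on and J.~Laguna-Ricart, \emph{An unbounded convex set with the fixed point property for nonexpansive mappings}, arXiv:2610.14868 (2026).

\bibitem{Kirk1965} W.~A. Kirk, \emph{A fixed point theorem for mappings which do not increase distances}, Amer. Math. Monthly \textbf{72} (1965), 1004--1006.

\bibitem{KirkRay1979} W.~A. Kirk and W.~O. Ray, \emph{Fixed-point theorems for mappings defined on unbounded sets in Banach spaces}, Studia Math. \textbf{64} (1979), 127--138.

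\bibitem{KN1981} E.~Kohlberg and A.~Neyman, \emph{Asymptotic behavior of nonexpansive mappings in normed linear spaces}, Israel J. Math. \textbf{38} (1981), 269--275.

\bibitem{OS1994} E.~Odell and Th.~Schlumprecht, \emph{The distortion problem}, Acta Math. \textbf{173} (1994), 259--281.

\bibitem{OpenAI2026} OpenAI, \emph{Fixed points of nonexpansive maps in reflexive Banach spaces}, preprint, September 2026.

\bibitem{Pelczynski1962} A.~Pe{\l}czy\'nski, \emph{A note on the paper of I.~Singer ``Basic sequences and reflexivity of Banach spaces''}, Studia Math. \textbf{21} (1962), 371--374.

\bibitem{Ray1980} W.~O. Ray, \emph{The fixed point property and unbounded sets in Hilbert space}, Trans. Amer. Math. Soc. \textbf{258} (1980), 531--537.

\bibitem{Reich1983} S.~Reich, \emph{The almost fixed point property for nonexpansive mappings}, Proc. Amer. Math. Soc. \textbf{88} (1983), 44--46.

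\bibitem{Sine1987} R.~Sine, \emph{On the converse of the nonexpansive map fixed point theorem for Hilbert space}, Proc. Amer. Math. Soc. \textbf{100} (1987), 489--490.

\bibitem{Singer1962} I.~Singer, \emph{Basic sequences and reflexivity of Banach spaces}, Studia Math. \textbf{21} (1962), 351--369.

\bibitem{Zizler1971} V.~Zizler, \emph{On some rotundity and smoothness properties of Banach spaces}, Dissertationes Math. \textbf{87} (1971).

\end{thebibliography}

\end{document}
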